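\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cube}[1]{\underline{2}^{#1}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Tot}{\mathsf{Tot}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\st}{{*}}

\begin{document}

\title{Four crossings and the Khovanov functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

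\begin{abstract}
  We give a short proof of the theorem of Lawson, Lipshitz, and Sarkar
  that the Khovanov functor from the cube to the Burnside category,
  reduced or unreduced, is a link invariant up to stable equivalence.
  The two sides of the third Reidemeister move are compared as two
  faces of the cube of the braid $\sigma_1\sigma_2\sigma_1\sigma_2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Khovanov homology~\cite{Kho00} has stable homotopy refinements, due to
Lipshitz-Sarkar~\cite{LS14} and Hu-Kriz-Kriz~\cite{HKK16}, which are
known to be equivalent~\cite{LLS20}. Lawson, Lipshitz, and Sarkar
isolated the finite data behind them, a functor
\[
F_{\Kh}(K)\colon\cube{n}\to\B
\]
from the cube to the Burnside category, attached to each $n$-crossing
link diagram $K$. They showed that its stable equivalence class is a
link invariant~\cite[Theorem~1]{LLS17}. The purpose of this note is to
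give a short proof of that theorem.

A map of Khovanov complexes lifts to the Burnside category if it
includes, or divides out by, a subcomplex spanned by generators
(Section~\ref{sec:delete}). The usual maps for the first two
Reidemeister moves are built from such steps. The usual argument for
the third move~\cite{Kho00,Bar02} is not, because it forms linear
combinations of generators. The proof in~\cite{LLS17} therefore passes
to the six-crossing tangle
$\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\sigma_1^{-1}\sigma_2^{-1}$ and
quotes a long list of cancellations which reduces its $64$ resolutions
to one~\cite[Proposition~6.4]{LS14}. The invariance proofs for the odd
and Bar-Natan refinements appeal to the same list~\cite{SSS20,San21}.

We replace this list by three cancellations and their images under a
symmetry. Both sides of the move
$\sigma_1\sigma_2\sigma_1\leftrightarrow\sigma_2\sigma_1\sigma_2$ are
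partial resolutions of $\sigma_1\sigma_2\sigma_1\sigma_2$. This word
usually gives a different link, but its functor has a restriction $G$
for which
\begin{equation}\label{eq:outline}
F_{\Kh}(\sigma_1\sigma_2\sigma_1)\sim G\sim
F_{\Kh}(\sigma_2\sigma_1\sigma_2).
\end{equation}
Every functor in the comparison is a restriction of one Khovanov
functor, so no new coherence maps have to be constructed. Invariance
follows (Theorem~\ref{thm:main}, Section~\ref{sec:invariance}).

The comparison~\eqref{eq:outline} is, to our knowledge, new. The
principle of deleting generators is from~\cite{LS14,LLS17}, and the
elementary cancellations and the treatment of the first two moves go
back to~\cite{Kho00,Bar02}; we include their proofs. So that only
definitions are taken from~\cite{LLS17}, we also prove that
$F_{\Kh}(K)$ exists (Section~\ref{sec:coherence}). That section reworks
Hu-Kriz-Kriz's construction by embedded cobordisms, and a reader who
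accepts the functor as given can skip it.

\section{Functors from the cube to the Burnside category}\label{sec:functors}

We recall the definitions from~\cite{LLS17}. The cube $\cube{n}$ is
$\{0,1\}^n$ with the product order, and $|v|=\sum_iv_i$. A pair $u>v$
with $|u|=|v|+1$ is an \emph{edge}. The Burnside category $\B$ is made
of finite sets, finite correspondences, and bijections between
correspondences.

\begin{definition}
  A \emph{functor} $F\colon\cube{n}\to\B$ is given by
  \begin{enumerate}[leftmargin=*]
  \item finite sets $F(v)$, whose elements we call \emph{generators};
  \item finite correspondences
    $F(u)\xleftarrow{s}F(u,v)\xrightarrow{t}F(v)$ for $u>v$; and
  \item bijections $F_{u,v,w}\colon F(v,w)\times_{F(v)}F(u,v)\to F(u,w)$
    for $u>v>w$, which commute with $s$ and $t$ and are associative for
    chains of four vertices.
  \end{enumerate}
  We let $F(v,v)$ be the identity correspondence. An \emph{isomorphism}
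  of functors is a family of bijections respecting all of this
  structure.
\end{definition}

The chain complex $\Tot(F)$ is free on the generators, with $F(v)$ in
degree $|v|$. If $u>v$ is an edge in the $k$th direction, then each
$\xi\in F(u,v)$ contributes $(-1)^{u_1+\dots+u_{k-1}}t(\xi)$ to the
boundary of $s(\xi)$.

A \emph{natural transformation} $\eta\colon F\to F'$ is a functor on
$\cube{1}\times\cube{n}$ which is $F$ on $\{1\}\times\cube{n}$ and $F'$
on $\{0\}\times\cube{n}$. Its edges in the first direction define a
chain map $\Tot(F)\to\Tot(F')$. A \emph{face inclusion}
$\iota\colon\cube{n}\to\cube{N}$ permutes the coordinates and inserts
$N-n$ constant ones; $|\iota|$ is the number of $1$'s inserted. The
functor $F_\iota$ is $F$ on the image of $\iota$ and is empty elsewhere.

\begin{definition}\label{def:stable}
  A \emph{stable functor} $\Sigma^rF$ is a functor $F$ together with an
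  integer $r$. \emph{Stable equivalence} is the equivalence relation
  $\sim$ generated by:
  \begin{enumerate}[leftmargin=*]
  \item $\Sigma^rF\sim\Sigma^rF'$ if some natural transformation
    $F\to F'$ induces a chain homotopy equivalence;
  \item $\Sigma^rF\sim\Sigma^{r-|\iota|}F_\iota$ for every face
    inclusion $\iota$.
  \end{enumerate}
\end{definition}

We write $F$ for $\Sigma^0F$, and note that both sides of a stable
equivalence can be shifted by the same integer. Composing $F$ with the
projection $\cube{1}\times\cube{n}\to\cube{n}$ gives the identity
natural transformation of $F$. Relabeling one end of it shows that
isomorphic functors are stably equivalent.

\section{Deleting generators}\label{sec:delete}

For generators $x\in F(u)$ and $y\in F(v)$ with $u\geq v$, write
$x\succeq y$ if some element of $F(u,v)$ has source $x$ and target $y$.
Because the maps $F_{u,v,w}$ are bijections, this is a partial order,
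generated by its instances along edges. A set $S$ of generators is
\emph{upper} if $x\succeq y\in S$ implies $x\in S$, and \emph{lower} if
its complement is upper. It is \emph{convex} if $x\succeq y\succeq z$
and $x,z\in S$ imply $y\in S$. An upper or lower subset of a convex set
is convex.

For convex $S$, define the \emph{restriction} $F|_S$ by keeping the
generators in $S$ and the elements of $F(u,v)$ whose source and target
are both in $S$. Convexity ensures that the maps $F_{u,v,w}$ restrict to
bijections, so $F|_S$ is a functor.

\begin{lemma}\label{lem:delete}
  Let $A$ be an upper or lower set of generators of $F$, with
  complement $S$. If $\Tot(F|_A)$ is acyclic then $F\sim F|_S$.
\end{lemma}

\begin{proof}
  The generators of the identity natural transformation of $F$ form the
  poset $\{0,1\}\times(A\cup S)$. If $A$ is upper then so is
  $\{1\}\times A$. Restricting to its complement gives a natural
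  transformation $F|_S\to F$, which induces an inclusion of complexes
  with cokernel $\Tot(F|_A)$. If $A$ is lower then so is
  $\{0\}\times A$. Restricting to its complement gives $F\to F|_S$,
  which induces a surjection with kernel $\Tot(F|_A)$. Either map is a
  quasi-isomorphism of bounded free complexes, and hence a chain
  homotopy equivalence.
\end{proof}

\section{The Khovanov functor}\label{sec:khovanov}

Let $K\subset S^2$ be a link diagram with $n$ ordered crossings, and let
$K_v$ be its resolution at $v\in\cube{n}$. In our conventions the
$0$-resolution of the braid generator $\sigma_i$ is the trivial braid. A
generator at $v$ is a labeling of the circles of $K_v$ by $x_+$ and
$x_-$. Along an edge $u>v$, Khovanov's map merges two circles of $K_v$
or splits one, according to
\begin{gather*}
  m(x_+\otimes x_\pm)=m(x_\pm\otimes x_+)=x_\pm,\qquad
  m(x_-\otimes x_-)=0,\\
  \Delta(x_+)=x_+\otimes x_-+x_-\otimes x_+,\qquad
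  \Delta(x_-)=x_-\otimes x_-,
\end{gather*}
and keeps the other labels. We draw an \emph{arrow} $y\to x$ if the
generator $x$ at $u$ occurs in the image of the generator $y$ at $v$.
Thus arrows point up the cube.

A square $w<v,v'<u$ is a \emph{ladybug} if one circle of $K_w$ splits in
two in each of $K_v$ and $K_{v'}$, and the two pieces merge again in
$K_u$. The endpoints of the two surgery arcs cut this circle into four
arcs. Walking along a surgery arc and turning right at its end leads to
one of two opposite arcs, the \emph{right arcs}; the other two are the
\emph{left arcs}. Each right arc lies in one circle of $K_v$ and one
circle of $K_{v'}$, and these two circles are said to be
\emph{matched}. This is the ladybug matching
of~\cite[Section~5.4]{LS14}.

\begin{definition}
  For $u\geq w$, a \emph{filling} of the face
  $\{v\mid u\geq v\geq w\}$ is a choice of one generator at each of its
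  vertices, so that the chosen generators are joined by an arrow along
  every edge, and matched circles have equal labels in every ladybug.
\end{definition}

\begin{proposition}\label{prop:fill}
  Every path of arrows from a generator at $w$ to a generator at $u$
  extends to exactly one filling of the face between $w$ and $u$.
\end{proposition}

This amounts to the existence of the Khovanov functor, and is proved in
Section~\ref{sec:coherence}. Let $F_{\Kh}(v)$ be the set of generators
at $v$, and let $F_{\Kh}(u,w)$ be the set of fillings, with $s$ and $t$
recording the generators at $u$ and $w$. Restriction of fillings is a
map
\[
F_{\Kh}(u,w)\to F_{\Kh}(v,w)\times_{F_{\Kh}(v)}F_{\Kh}(u,v).
\]
It is a bijection, by Proposition~\ref{prop:fill} applied along a
maximal chain through $v$. Its inverse is $(F_{\Kh})_{u,v,w}$, and
associativity holds because restrictions commute. The order $\succeq$ is
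generated by the arrows.

\begin{remark}
  In~\cite{LLS17} the Khovanov functor is specified by its data on
  vertices, edges, and squares: the generators, the arrows, and the
  bijection between the two sets of paths around a square, which is
  either forced or given by the ladybug matching. Our functor has these
  data, and any functor $F'$ having them is isomorphic to ours. Indeed,
  for $\xi\in F'(u,w)$, the element $(F'_{u,v,w})^{-1}(\xi)$ singles out
  a generator at each intermediate vertex $v$. By associativity,
  decomposing $\xi$ along any chain yields these same generators, so
  they form a filling, compatibly with composition. The resulting map is
  bijective, since both sides are in bijection with the paths of arrows
  along a fixed maximal chain.
\end{remark}

Arrows preserve the number
\[
q(v,x)=|v|+\#\{\text{circles labeled }x_+\}
          -\#\{\text{circles labeled }x_-\}.
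\]
If $K$ is oriented, with $n_+$ positive and $n_-$ negative crossings,
set $\gr_q=q+n_+-2n_-$, and let $F^j_{\Kh}(K)$ be the restriction to the
generators with $\gr_q=j$. If $K$ has a basepoint $p$, the generators
which label the circle through $p$ by $x_-$ form an upper set. The
restriction to this set is the reduced functor $F_{\rKh}(K,p)$, and
$F^j_{\rKh}(K,p)$ is its part with $\gr_q=j-1$.

The following properties of both functors are immediate from the
definition of a filling.
\begin{enumerate}[label=(K-\arabic*),leftmargin=*]
\item\label{K:order} An isotopy of the diagram in $S^2$ induces an
  isomorphism of functors. Reordering the crossings changes the functor
  by a face inclusion with $|\iota|=0$.
\item\label{K:face} Resolving some crossings of a diagram corresponds to
  restricting its functor to a face.
\item\label{K:circle} Fixing the label of a crossingless circle, not
  containing the basepoint, gives the functor of the diagram with that
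  circle erased.
\end{enumerate}

\section{Invariance}\label{sec:invariance}

\begin{theorem}[{\cite[Theorem~1]{LLS17}}]\label{thm:main}
  Let $K_1$ and $K_2$ be diagrams of isotopic oriented links, having
  $n_-^1$ and $n_-^2$ negative crossings. Then for every $j\in\Z$,
  \[
  \Sigma^{-n_-^1}F^j_{\Kh}(K_1)\sim\Sigma^{-n_-^2}F^j_{\Kh}(K_2).
  \]
  If $(K_1,p_1)$ and $(K_2,p_2)$ are diagrams of isotopic pointed,
  oriented links, then also
  \[
  \Sigma^{-n_-^1}F^j_{\rKh}(K_1,p_1)\sim
  \Sigma^{-n_-^2}F^j_{\rKh}(K_2,p_2).
  \]
\end{theorem}

We treat the two statements together, writing $F(K)$ for either
$F_{\Kh}(K)$ or $F_{\rKh}(K,p)$. Fix a disk $D\subset S^2$ missing the
basepoint, and number the crossings in $D$ first. For a word $\omega$ in
$0$, $1$, and $\st$, let $[\omega]$ be the set of generators of $F(K)$
at which the crossings in $D$ are resolved according to $\omega$, where
$\st$ allows either resolution.

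Let $U\subset D$ be a monogon, bigon, or triangle of the diagram, with
distinct crossings at its corners. Suppose that $\omega$ resolves these
corners so that the boundary of $U$ becomes a circle, which we also call
$U$. Then $[\omega]=[\omega]_+\amalg[\omega]_-$, according to the label
of $U$, and arrows within $[\omega]$ preserve this label. Let $\omega'$
be obtained from $\omega$ by changing the resolution at one corner $c$
of $U$. We call
\[
A=\begin{cases}
  [\omega]_+\cup[\omega']&\text{if $\omega_c=0$,}\\
  [\omega']\cup[\omega]_-&\text{if $\omega_c=1$}
\end{cases}
\]
a \emph{canceling pair}.

\begin{lemma}\label{lem:pair}
  If a canceling pair $A$ is an upper or lower subset of a convex set
  $S$, then $F(K)|_S\sim F(K)|_{S\setminus A}$, in each grading $q$
  separately.
\end{lemma}

\begin{proof}
  The circle $U$ passes through $c$ once, so changing the resolution at
  $c$ joins $U$ to another circle. If $\omega_c=0$, the arrows from
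  $[\omega]_+$ to $[\omega']$ come from $m(x_+\otimes y)=y$. If
  $\omega_c=1$, the arrows from $[\omega']$ to $[\omega]_-$ come from
  the term $x_-\otimes y$ of $\Delta(y)$. In both cases they form a
  bijection which keeps the labels of all circles other than $U$,
  including the circle through the basepoint. Hence $\Tot(F(K)|_A)$ is
  the cone of an isomorphism in each grading $q$, and
  Lemma~\ref{lem:delete} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Reidemeister's theorem, the two diagrams are related by isotopies
  of $S^2$ and Reidemeister moves. In the pointed case the moves can be
  made in disks missing the basepoint, since a strand can be swept
  around the back of the sphere instead of across the
  basepoint~\cite[Section~3]{Kho03}. By~\ref{K:order}, it remains to
  treat one move, made in $D$.

  \smallskip
  \emph{Reidemeister I.} Let $K'$ be $K$ with a curl added. If the new
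  crossing is positive, the curl becomes a circle in the $0$-resolution.
  Delete the upper pair $[0]_+\cup[1]$, leaving $[0]_-$. If the crossing
  is negative, the circle is in the $1$-resolution. Delete the lower
  pair $[0]\cup[1]_-$, leaving $[1]_+$. By~\ref{K:face}
  and~\ref{K:circle}, what remains is $F(K)_\iota$, with $|\iota|=0$ in
  the first case and $|\iota|=1$ in the second. In each case $|\iota|$
  is the increase in $n_-$, as Definition~\ref{def:stable} requires. The
  change in $q$ is $-1$ or $+2$, respectively, and cancels the change in
  $n_+-2n_-$.

  \smallskip
  \emph{Reidemeister II.} Let $K'$ have two more crossings than $K$,
  ordered so that the bigon becomes a circle in the resolution $10$.
  Then the resolution $01$ is isotopic to $K$. Delete the upper pair
  $[10]_+\cup[11]$, and then the lower pair $[00]\cup[10]_-$. What
  remains is $[01]$, which gives $F(K)_\iota$ with $|\iota|=1$. Each of
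  $q$, $n_+$, and $n_-$ increases by one, so the shifts agree and
  $\gr_q$ is preserved.

  \smallskip
  \emph{Reidemeister III.} Here braid words denote unoriented pictures
  in $D$, so the strands may be oriented arbitrarily. Put
  $\alpha=\sigma_1\sigma_2\sigma_1$ and
  $\beta=\sigma_2\sigma_1\sigma_2$. Up to rotation, the move is
  $\alpha\leftrightarrow\beta$ or
  $\alpha^{-1}\leftrightarrow\beta^{-1}$. The second follows from the
  first and Reidemeister II moves, via
  \[
  \alpha^{-1}\leftrightarrow\alpha^{-1}\beta\beta^{-1}
  \leftrightarrow\alpha^{-1}\alpha\beta^{-1}\leftrightarrow\beta^{-1}.
  \]
  So let $K_\alpha$, $K_\beta$, and $L$ be diagrams which agree outside
  $D$ and meet $D$ in $\alpha$, $\beta$, and
  $\sigma_1\sigma_2\sigma_1\sigma_2$. We do not orient $L$. Since
  $K_\alpha$ and $K_\beta$ have the same $n_+$ and $n_-$, it suffices to
  show that $F(K_\alpha)\sim F(K_\beta)$ in each grading $q$.

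  \begin{figure}[ht]
    \centering
    \begin{tikzpicture}[scale=0.75]
      \foreach \k/\a/\b in {0/0/2,1/1/0,2/0/2,3/1/0}{
        \draw[thick] (\b,\k)--(\b,\k+1);
        \draw[thick] (\a+1,\k) to[out=90,in=-90] (\a,\k+1);
        \fill[white] (\a+0.5,\k+0.5) circle (0.14);
        \draw[thick] (\a,\k) to[out=90,in=-90] (\a+1,\k+1);
      }
      \node at (0.55,1.5) {$U$};
      \node at (1.45,2.5) {$U'$};
      \foreach \k in {1,2,3,4}{\node at (-0.7,\k-0.5) {\small $\k$};}
    \end{tikzpicture}
    \caption{\textbf{The diagram $L$ inside $D$.} The crossings are
      numbered from the bottom. Rotation by $180^\circ$ preserves the
      picture, reverses the numbering, and exchanges $U$ and $U'$.}
    \label{fig:four}
  \end{figure}

  The faces $[\st\st\st0]$ and $[0\st\st\st]$ of $F(L)$ are
  $F(K_\alpha)$ and $F(K_\beta)$, included with $|\iota|=0$ and with no
  change in $q$. The triangle $U$ of Figure~\ref{fig:four} is a circle
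  in the resolutions $101\st$, and the triangle $U'$ is a circle in the
  resolutions $\st101$. No resolution is of both kinds, so the
  subscripts $\pm$ are unambiguous. Consider
  \[
  Z=[101\st]_+\cup[111\st]\cup[\st101]_+\cup[\st111].
  \]
  An arrow leaving $[101\st]_+$ must change the second crossing, and so
  ends in $[111\st]$. Likewise an arrow leaving $[\st101]_+$ ends in
  $[\st111]$. No arrow leaves $[111\st]$ or $[\st111]$. Thus $Z$ is
  upper. Let $Y$ be its complement, and let $G=F(L)|_Y$. We claim that
  \begin{equation}\label{eq:zigzag}
    F(K_\alpha)\sim F(L)|_{Y\cap[\st\st\st0]}\sim G.
  \end{equation}

  For the first equivalence, note that
  $Z\cap[\st\st\st0]=[1010]_+\cup[1110]$. This is a canceling pair for
  $U$, and it is upper in $[\st\st\st0]$, so we may delete it.

  For the second, the upper subset $Y\cap[\st\st\st1]$ of $Y$ has six
  pieces. All arrows between different pieces are shown here:
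  \[
  \xymatrix@R=3.5ex@C=7ex{
    [0101]_-\ar[r]&[1101]_-\\
    [0001]\ar[r]\ar[u]^-{\cong}\ar[d]&[1001]\ar[u]_-{\cong}\ar[d]\\
    [0011]\ar[r]^-{\cong}&[1011]_-.
  }
  \]
  The bottom row $[0011]\cup[1011]_-$ is a canceling pair for $U$. No
  arrow of $G$ leaves it, so we may delete it. The other two rows form
  the canceling pair $[\st001]\cup[\st101]_-$ for $U'$. This pair is now
  all that remains of the face $[\st\st\st1]$, so it is upper, and we
  delete it too. This proves~\eqref{eq:zigzag}.

  The argument used only the picture in $D$. Rotating that picture by
  $180^\circ$ reverses all words, preserves $Z$, and exchanges the two
  faces. So the same argument gives $F(K_\beta)\sim G$, and the proof is
  complete.
\end{proof}

\begin{remark}
  The choice of $G$ is suggested by the Demazure product, that is, the
  monoid with relations $s_i^2=s_i$ and $s_1s_2s_1=s_2s_1s_2$. In that
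  monoid $s_1s_2s_1s_2$ equals both three-letter words. Labeling a small
  circle by $x_-$ imitates the relation $s_i^2=s_i$, and the subwords
  $1110$, $0111$, and $1111$ which $G$ omits are those representing the
  longest element.
\end{remark}

\section{Coherence of the ladybug matching}\label{sec:coherence}

It remains to prove Proposition~\ref{prop:fill}. The count of exits
below, and the use of the first homology of a genus-one embedded
cobordism, follow Hu-Kriz-Kriz~\cite{HKK16}; see
also~\cite[Section~6]{LLS17}. We use one classical fact. A smooth torus
in $S^3$ bounds a solid torus, and so its first homology has a basis
$\mu,\lambda$ consisting of a meridian and a preferred
longitude~\cite[Sections~2E and~4C]{Rol76}. If $Q$ denotes the linking
number of a class with its normal pushoff, then
$Q(a\mu+b\lambda)=\pm ab$, where the sign depends only on how $\mu$ and
$\lambda$ are oriented.

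\begin{proof}[Proof of Proposition~\ref{prop:fill}]
  Let $M\subset S^2\times[0,1]\subset S^3$ be the standard cobordism
  from $K_{0\cdots0}$ to $K_{1\cdots1}$. It is vertical except over a
  small disk $D_i$ around each crossing, where it has one saddle point,
  at height $1/2$. Choose positive functions $\phi_1,\dots,\phi_n$ on
  $S^2$ with sum $1$, all constant on each of these disks, with
  $\phi_i>1/2$ on $D_i$. Let $P_v$ be the graph of $\sum_iv_i\phi_i$.
  The sphere $P_v$ meets $M$ transversely in a copy of $K_v$, and $P_u$
  lies strictly above $P_v$ if $u>v$. Write $M_{u,v}$ for the part of
  $M$ between them. For an edge, $M_{u,v}$ consists of one pair of pants
  and some annuli.

  \smallskip
  \emph{Flows.} Read the label $x_+$ as the upward coorientation of a
  circle in $M$, and $x_-$ as the downward one. Call a boundary circle
  of a subsurface an \emph{exit} if it points outward. The formulas for
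  $m$ and $\Delta$ say that generators at the ends of an edge $u>v$ are
  joined by an arrow precisely when each component of $M_{u,v}$ has
  exactly one exit.

  Now let $T$ be a component of $M_{u,w}$, of genus $g$. A maximal chain
  from $w$ to $u$ cuts $T$ into pants and annuli. Its dual graph $R$ has
  a vertex for each piece, an edge for each interior circle, and a leg
  for each boundary circle, and its first Betti number is $g$. A path of
  arrows along the chain amounts to a \emph{flow} on each such graph: an
  orientation of the edges and legs with exactly one of them leaving
  each vertex. If $T$ has $e$ exits, then $R$ has $e$ more vertices than
  edges, so $g+e=1$. Following the flow from any vertex shows that there
  are two possibilities.
  \begin{enumerate}[label=(\alph*),leftmargin=*]
  \item\label{case:tree} $g=0$, there is one exit, and every edge points
    toward it.
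  \item\label{case:cycle} $g=1$, there is no exit, the unique cycle of
    $R$ is coherently oriented, and every other edge points toward the
    cycle.
  \end{enumerate}
  Conversely, every orientation of either kind is a flow.

  \smallskip
  \emph{Uniqueness.} In the cobordism of a square, a component of genus
  one contains both saddles and has just two boundary circles, so the
  square is a ladybug. Hence a path of arrows around one side of a
  square determines the generator at the fourth vertex of any filling,
  by~\ref{case:tree} on the planar components and by the ladybug
  matching otherwise. Any two maximal chains are related by moves across
  squares, so a path extends to at most one filling.

  \smallskip
  \emph{Existence.} Fix a path of arrows and a component $T$ of
  $M_{u,w}$. Keeping the labels on $\partial T$, we coorient every
  circle $C\subset T$ of every intermediate resolution $K_v$. If $C$
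  separates $T$, point it toward the side containing the exit in
  case~\ref{case:tree}, and toward the side containing the genus in
  case~\ref{case:cycle}.

  Nonseparating circles occur only in case~\ref{case:cycle}. Cap off $T$
  with disjoint disks below $P_w$ and above $P_u$, obtaining a torus
  $\widehat T\subset S^3$. Let $\epsilon=\pm1$ be a universal sign, to
  be specified below, and orient $\mu,\lambda$ so that
  $Q(a\mu+b\lambda)=\epsilon ab$. Exactly two classes in
  $H_1(\widehat T)$ have $Q=\epsilon$, namely $\pm(\mu+\lambda)$; let
  $\gamma$ be one of them. A nonseparating circle $C$ of $K_v$ is a
  primitive class, and $Q(C)=0$ because $C$ can be pushed off $T$ inside
  the sphere $P_v$. So $C$ is $\pm\mu$ or $\pm\lambda$, and
  $\gamma\cdot C=\pm1$. Coorient $C$ so that $\gamma$ crosses it
  positively.

  For any maximal chain, the nonseparating circles are the edges of the
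  cycle in $R$, and their intersection numbers with $\gamma$ are the
  coefficients of the image of $\gamma$ in $H_1(R)$. So the cycle is
  coherently oriented, and our coorientations form a flow along every
  maximal chain. After replacing $\gamma$ by $-\gamma$ if necessary,
  they agree with the given path. We have therefore extended the path to
  the whole face, with an arrow along every edge.

  It remains to check the labels in a ladybug $w'<v,v'<u'$ whose
  genus-one component $T'$ lies in $T$. Let $c$ and $c'$ be the
  crossings changed in passing from $w'$ to $v$ and to $v'$. Choose a
  sphere $P$ between $P_{w'}$ and $P_{u'}$ which is again a graph,
  horizontal over each $D_i$, and which passes through the saddle points
  at $c$ and $c'$. Then $P\cap T'$ is the ladybug circle with these two
  crossings restored. In it, the two left arcs close up to a simple
  closed curve $\delta$, which goes straight through both saddle points.

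  Along $\delta$, the surface is transverse to $P$ except at the two
  saddle points. Near each of them there are oriented coordinates in
  which $P$ is $z=0$, the surface is $z=xy$, and the left arcs run along
  the $x$-axis. Along that axis the normal $(0,-x,1)$ makes a half turn
  relative to $P$. The two half turns have the same handedness, which
  does not depend on the ladybug. Hence $Q(\delta)$ is a universal sign,
  and this is our $\epsilon$. It follows that $\delta$, suitably
  oriented, represents $\gamma$.

  Let $\ell$ be the left arc along which $\delta$ runs from $c$ to $c'$,
  and let $\ell'$ be the other. The saddle at $c$ is below $P_v$ and
  above $P_{v'}$, while the reverse holds at $c'$. So, counted with
  signs, $\delta$ crosses $P_v$ once upward along $\ell$, and crosses
  $P_{v'}$ once upward along $\ell'$. The arcs $\ell$ and $\ell'$ lie on
  different circles in each of $K_v$ and $K_{v'}$. Thus the circle of
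  $K_v$ containing $\ell$ and the circle of $K_{v'}$ containing $\ell'$
  are labeled $x_+$, and the other two circles are labeled $x_-$.
  Finally, on the ladybug circle, let $r$ be the right arc adjoining the
  $c'$-end of $\ell$. Its other end is the $c$-end of $\ell'$. Surgery
  at $c$ leaves $\ell\cup r$ connected, and surgery at $c'$ leaves
  $r\cup\ell'$ connected. So the two circles labeled $x_+$ are matched,
  as required.
\end{proof}

\section{Some questions}

Stably equivalent functors have homotopy equivalent
realizations~\cite[Section~7]{LLS17}, so the proof above also gives the
invariance of the Khovanov homotopy type, and attaches a specific
homotopy equivalence to each third Reidemeister move.

\begin{question}
  Is this equivalence homotopic, up to sign, to the one obtained from
  the six-crossing tangle in~\cite{LS14}?
\end{question}

The word $\sigma_1\sigma_2\sigma_1\sigma_2$ was useful because it
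contains both reduced words for the longest permutation of three
strands.

\begin{question}
  Can a word containing all reduced words for the longest permutation of
  four strands be used to prove the tetrahedron movie move directly in
  the Burnside category?
\end{question}

\end{document}
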